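\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def \N {\mathbb N}
\def \Prob {\mathbb P}
\def \corr {\mathsf{corr}}
\def \fr {\mathsf{fr}}
\def \occ {\mathsf{occ}}

\numberwithin{equation}{section}

\begin{document}

\title[Correlation and generic points via random cutting]{Correlation of sequences and generic points for joinings via random cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conze, Downarowicz and Serafin proved that a sequence generic for a shift-invariant measure $\mu$ is correlated, weakly or strongly, to a sequence generic for an ergodic measure exactly when $\mu$ is correlated to an ergodic measure. The difficulty lies in lifting a point $x$ generic for $\mu$ to a pair $(x,y)$ generic for a given joining. We give a short proof. Cut $x$ at places chosen by tossing a coin and, under each piece, write a block drawn from the conditional distribution given by the joining. The law of large numbers yields the exact density of the pieces of each type. Summing one series then shows that the pair is almost generic, and splicing removes the error. We also recover the criterion of the same authors for sequences which are not generic.
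\end{abstract}

\maketitle

\section{Basic notions and background}

Throughout, $K$ is a finite subset of the unit disc, $\N=\{1,2,\dots\}$, and $x_I$ is the block read by a sequence $x$ on an interval of integers $I$. The terminology is that of \cite{CDS}.

\begin{defn}
For $x,y\in K^\N$ put
$$
\corr_n(x,y)=\frac1n\sum_{i=1}^nx_i\overline{y_i}-\Bigl(\frac1n\sum_{i=1}^nx_i\Bigr)\Bigl(\frac1n\sum_{i=1}^n\overline{y_i}\Bigr).
$$
We call $x$ and $y$ \emph{weakly correlated} if $\limsup_n|\corr_n(x,y)|>0$, and \emph{strongly correlated} if $\liminf_n|\corr_n(x,y)|>0$.
\end{defn}

If $z$ is a sequence over a finite alphabet and $C$ is a block of length $|C|=s\ge1$, let
$$
\fr_n(C,z)=\tfrac1n\#\{1\le i\le n: z_{[i,i+s-1]}=C\}.
$$
For fixed $n$ and $s$ these numbers form a probability vector. An \emph{invariant measure} is a shift-invariant Borel probability measure, and a block is identified with its cylinder.

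\begin{defn}
Let $J\subset\N$ be infinite. A sequence $z$ \emph{semi-generates} an invariant measure $\xi$ \emph{along $J$} if $\lim_{n\in J}\fr_n(C,z)=\xi(C)$ for all blocks $C$. If this holds with $J=\N$, then $z$ is \emph{generic} for $\xi$.
\end{defn}

By compactness, every infinite set of indices has an infinite subset along which $z$ semi-generates some invariant measure. A pair $(x,y)$ is viewed as a two-row sequence over $K\times K$. A \emph{joining} of $\mu$ and $\nu$ is an invariant measure on $(K\times K)^\N$ with marginals $\mu$ and $\nu$.
\medskip

Starting from Boshernitzan's problem on correlation with strictly ergodic sequences, Conze, Downarowicz and Serafin \cite{CDS} arrived at the following question.

\begin{que}\label{que}
Which sequences are correlated to a sequence generic for an ergodic measure?
\end{que}

They answered it in terms of measures (Theorems \ref{main} and \ref{general} below). Their proof rests on a theorem on lifting generic points to joinings, which they obtain by means of Rokhlin towers. As explained in \cite{DW}, this lifting theorem goes back to Kamae \cite{K}, whose result we know through that account. There are versions for amenable semigroups \cite[Theorem 5.16]{BDV}, for concatenations of orbit segments in topological systems \cite[Proposition 3.1]{KKLR}, and for systems with weak specification \cite{DW,D}. For later progress on Boshernitzan's problem see \cite{GLR}.

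The theorems of this note are thus known. What we contribute is the proof, chiefly the computation in Lemma \ref{cut}. Its ingredients have precedents. Filling the second row block by block, in proportions dictated by the joining, is done in \cite{CDS} and \cite{BDV}. Downarowicz and Weiss \cite[Section 3]{DW} choose cutting places which are statistically independent of the given point, using a tower in an auxiliary disjoint system; this is the closest idea to ours. Independent concatenation of random blocks is a familiar device in information theory (see \cite{Sh}), and splicing better and better approximations is standard.

Apart from compactness and the fact that ergodic measures are extreme among invariant measures, our proofs use just one outside result, the strong law of large numbers: \emph{if $X_1,X_2,\dots$ are independent and uniformly bounded, then $\frac1n\sum_{i\le n}(X_i-\mathbb EX_i)\to0$ almost surely.} The examples and the results on cocycles in \cite{CDS} are a separate matter and are not discussed here.

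\section{Correlated measures and the main theorem}

For an invariant measure $\xi$ on $(K\times K)^\N$ let
$$
c(\xi)=\int x_1\overline{y_1}\,d\xi-\int x_1\,d\xi\int\overline{y_1}\,d\xi .
$$

\begin{defn}
Invariant measures $\mu$ and $\nu$ on $K^\N$ are \emph{correlated} if $c(\xi)\ne0$ for some joining $\xi$ of $\mu$ and $\nu$.
\end{defn}

The three integrands depend on the first symbols only. Hence, whenever $(x,y)$ semi-generates $\xi$ along $J$,
\begin{equation}\label{limit}
\lim_{n\in J}\corr_n(x,y)=c(\xi).
\end{equation}

For generic sequences the answer to Question \ref{que} is as follows.

\begin{thm}[{\cite[Theorem 2.9]{CDS}}]\label{main}
For a point $x\in K^\N$ generic for an invariant measure $\mu$, the following are equivalent:
\begin{enumerate}
\item some point generic for an ergodic measure is weakly correlated to $x$;
\item some point generic for an ergodic measure is strongly correlated to $x$;
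\item some ergodic measure is correlated to $\mu$.
\end{enumerate}
\end{thm}

We deduce it from the lifting theorem, which is proved in the next section. The case $J=\N$ is \cite[Theorem 2.10]{CDS}. Allowing an arbitrary $J$ takes no extra work and will be useful in Section \ref{secgen}.

\begin{thm}\label{lift}
Let $\xi$ be a joining of invariant measures $\mu$ and $\nu$ on $K^\N$. If $x\in K^\N$ semi-generates $\mu$ along $J$, then there is $y\in K^\N$ such that $(x,y)$ semi-generates $\xi$ along $J$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1). Assume (1), and let $y$ be weakly correlated to $x$ and generic for an ergodic measure $\nu$. Take an infinite set on which $|\corr_n(x,y)|$ is bounded away from zero. Along a subset of it, $(x,y)$ semi-generates a measure $\xi$. This is a joining of $\mu$ and $\nu$, and $c(\xi)\neq0$ by \eqref{limit}. So (3) holds.

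Assume (3), and let $\xi$ be a joining of $\mu$ with an ergodic measure $\nu$ such that $c(\xi)\ne0$. Theorem \ref{lift} with $J=\N$ gives a pair $(x,y)$ generic for $\xi$. Then $y$ is generic for $\nu$, and $\corr_n(x,y)\to c(\xi)\neq0$, which is (2).
\end{proof}

\begin{rem}
In (1) and (2) one may ask for a strictly ergodic point, as in Boshernitzan's problem. Indeed, by a theorem of Weiss (see \cite[Theorem 1.6]{CDS}), for every $y$ generic for an ergodic measure and every $\epsilon>0$ there is a strictly ergodic $y'$ with $\limsup_n\frac1n\sum_{i\le n}|y_i-y_i'|<\epsilon$. Then $|\corr_n(x,y)-\corr_n(x,y')|<2\epsilon$ for large $n$. We do not use this remark.
\end{rem}

\section{Lifting generic points to joinings}

We begin with a way of measuring how far a sequence is from being generic.

\begin{defn}
For a sequence $z$ and an invariant measure $\xi$ over the same finite alphabet, let
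$$
d_n(z,\xi)=\sum_C2^{-|C|}\,|\fr_n(C,z)-\xi(C)|,
$$
where $C$ ranges over all blocks.
\end{defn}

The blocks of length $s$ contribute at most $2^{1-s}$. So $d_n\le2$, and $z$ semi-generates $\xi$ along $J$ if and only if $\lim_{n\in J}d_n(z,\xi)=0$. The positive and negative parts of a difference of two probability vectors have the same sum, hence
\begin{equation}\label{plus}
d_n(z,\xi)=2\sum_C2^{-|C|}\bigl(\xi(C)-\fr_n(C,z)\bigr)^+ .
\end{equation}
It is therefore enough to bound frequencies from below.

The first lemma produces an approximate lift.

\begin{lem}\label{cut}
Let $x$, $\xi$ and $J$ be as in Theorem \ref{lift}. For every $p\in(0,1)$ there is $y\in K^\N$ such that
$$
\limsup_{n\in J}d_n((x,y),\xi)\le2p .
$$
\end{lem}

\begin{proof}
Put $q=1-p$. For each $l\ge1$ and $A\in K^l$, let $\xi(\,\cdot\,|A)$ be a probability vector on $K^l$ with $\mu(A)\,\xi(B|A)=\xi(A,B)$ for all $B\in K^l$. (Any probability vector will do if $\mu(A)=0$.) Make the following random choices, all independently:
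\begin{itemize}
\item for each $i\in\N$, cut between $i$ and $i+1$ with probability $p$;
\item for each finite interval $I\subset\N$, draw a block $B_I$ according to $\xi(\,\cdot\,|x_I)$.
\end{itemize}
Almost surely the cuts divide $\N$ into finite intervals, which we call \emph{pieces}. Define $y$ by setting $y_I=B_I$ on every piece $I$.

Fix a two-row block $W=(A,B)$ of length $l$. For $i\ge2$, let $E_i$ be the event that $I=[i,i+l-1]$ is a piece and $(x_I,B_I)=W$. To be a piece, $I$ needs cuts at both ends and none of the $l-1$ possible cuts inside. Thus
$$
\Prob(E_i)=\begin{cases}p^2q^{l-1}\xi(B|A)&\text{if }x_I=A,\\ 0&\text{otherwise.}\end{cases}
$$
Within one residue class of $i$ modulo $l+1$, the events $E_i$ depend on disjoint sets of choices, so they are independent. Apply the strong law in each class and recall that $\fr_n(A,x)\to\mu(A)$ along $J$. We get, almost surely,
\begin{equation}\label{density}
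\lim_{n\in J}\tfrac1n\#\{\text{pieces $I$ starting in $[1,n]$}:(x,y)_I=W\}=p^2q^{|W|-1}\xi(W).
\end{equation}
There are countably many blocks $W$, so we can fix an outcome for which \eqref{density} holds for all of them.

Now let $C$ be a two-row block of length $s$, and let $\occ(C,W)$ be the number of occurrences of $C$ inside $W$. As $\xi$ is invariant,
$$
\sum_{|W|=l}\occ(C,W)\,\xi(W)=(l-s+1)\,\xi(C)\qquad(l\ge s).
$$
Count only those occurrences of $C$ in $(x,y)$ which lie inside pieces of length at most $L$. At most one piece starting in $[1,n]$ extends beyond $n$, so \eqref{density} gives
$$
\liminf_{n\in J}\fr_n(C,(x,y))\ \ge\ \xi(C)\sum_{l=s}^L(l-s+1)\,p^2q^{l-1}.
$$
Since $\sum_{j\ge1}jq^{j-1}=p^{-2}$, the right-hand side tends to $q^{s-1}\xi(C)$ as $L\to\infty$. Finally, by \eqref{plus} and the inequality $1-q^{s-1}\le(s-1)p$,
$$
\limsup_{n\in J}d_n((x,y),\xi)\le2\sum_{s\ge1}2^{-s}(s-1)p=2p,
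$$
as claimed.
\end{proof}

The second lemma turns approximations into an exact solution. It holds over any finite alphabet.

\begin{lem}\label{splice}
Let $n_1,n_2,\ldots\in J$ satisfy $n_{k+1}\ge2n_k$. Let $\xi$ be an invariant measure and let $z^1,z^2,\dots$ be sequences such that
$$
\epsilon_k=\max\{d_n(z^k,\xi):n\in J\cap[n_k,n_{k+1}]\}\longrightarrow0 .
$$
If $z$ agrees with $z^k$ on $(n_k,n_{k+1}]$ for every $k$, then $z$ semi-generates $\xi$ along $J$.
\end{lem}

\begin{proof}
Let $n\in J\cap(n_k,n_{k+1}]$. The sequences $z$ and $z^k$ read the same block of length $s$ at all but at most $s-1$ starting places in $(n_k,n]$. Hence
$$
n\,\fr_n(C,z)=n_k\,\fr_{n_k}(C,z)+n\,\fr_n(C,z^k)-n_k\,\fr_{n_k}(C,z^k)+e(C),
$$
where $\sum_{|C|=s}|e(C)|\le2(s-1)$. Subtract $n\xi(C)$, divide by $n$, and sum the absolute values with weights $2^{-|C|}$. This gives
\begin{equation}\label{rec}
d_n(z,\xi)\le\frac{n_k}n\,d_{n_k}(z,\xi)+2\epsilon_k+\frac2n .
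\end{equation}
Taking $n=n_{k+1}$, we see that the finite number $a=\limsup_kd_{n_k}(z,\xi)$ satisfies $a\le a/2$. So $a=0$, and now \eqref{rec} shows that $d_n(z,\xi)\to0$ along $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Let $y^k$ be given by Lemma \ref{cut} with $p=\frac1{3k}$. Choose $n_k\in J$ inductively, with $n_{k+1}\ge2n_k$, so that $d_n((x,y^k),\xi)\le\frac1k$ for all $n\ge n_k$ in $J$. Let $y$ equal $y^k$ on $(n_k,n_{k+1}]$, and define it arbitrarily on $[1,n_1]$. Lemma \ref{splice}, applied to $z^k=(x,y^k)$, shows that $(x,y)$ semi-generates $\xi$ along $J$.
\end{proof}

This also completes the proof of Theorem \ref{main}.

\begin{rem}
The cuts are random because pieces cut at regular distances need not be distributed according to $\mu$. If $x=0101\dots$ is cut into pieces of one even length, only one block appears, although its measure is $\frac12$. In \cite{CDS} this obstacle is overcome by marking clopen Rokhlin towers, taking an auxiliary pair generic for $\xi$, and matching its marked blocks with those of $x$. One must then estimate the remainders of the towers, the unmatched blocks and the unfinished stages of the matching. Here the pieces cover all of $\N$, nothing is matched, and \eqref{density} is an exact formula. Measures with periodic components, for which the Rokhlin Lemma is not available, need no separate treatment.
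\end{rem}

\section{Arbitrary sequences}\label{secgen}

When $x$ is not generic, Theorem \ref{lift} controls $y$ only along $J$, whereas Question \ref{que} asks for a generic $y$. A second use of Lemma \ref{splice} repairs this. The next statement contains \cite[Lemma 4.1]{CDS}, in which $\nu$ is strictly ergodic. For ergodic $\nu$ it is due to Kamae (see \cite{DW}, where the repair also relies on the extremality of $\nu$).

\begin{lem}\label{ergodic}
Suppose that $x\in K^\N$ semi-generates $\mu$ along $J$, and let $\xi$ be a joining of $\mu$ with an ergodic measure $\nu$. Then there is a point $y$, generic for $\nu$, such that $(x,y)$ semi-generates $\xi$ along an infinite subset of $J$.
\end{lem}

\begin{proof}
By Theorem \ref{lift}, some pair $(x,u)$ semi-generates $\xi$ along $J$. In particular, $u$ semi-generates $\nu$ along $J$. We claim that for each integer $k\ge2$,
\begin{equation}\label{window}
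\lim_{n\in J}\ \max\{d_m(u,\nu):\lfloor n/k\rfloor\le m\le n\}=0 .
\end{equation}
If not, then by compactness $u$ semi-generates an invariant measure $\nu'\neq\nu$ along some indices $m_j\in[\lfloor n_j/k\rfloor,n_j]$, where $n_j\to\infty$ in $J$. For every block $B$ we have $m_j\,\fr_{m_j}(B,u)\le n_j\,\fr_{n_j}(B,u)$, so $\nu'\le k\nu$. Hence $\nu=\frac1k\nu'+(1-\frac1k)\nu''$ for an invariant measure $\nu''$, contradicting the extremality of $\nu$.

Put $b_1=1$. For $k\ge2$ choose $b_k\in J$ so large that $a_k=\lfloor b_k/k\rfloor\ge2b_{k-1}$ and, using \eqref{window}, that $d_m(u,\nu)\le\frac1k$ for all $m\in[a_k,b_k]$. Take a point $v$ generic for $\nu$ (one is provided by Theorem \ref{lift} with a constant first row). Let $y$ equal $u$ on the intervals $(a_k,b_k]$ and $v$ elsewhere.

By Lemma \ref{splice}, applied along $\N$ with the splicing places $a_2<b_2<a_3<b_3<\cdots$, the point $y$ is generic for $\nu$. Moreover, $y$ differs from $u$ in at most $b_k/k$ places of $[1,b_k]$. So $(x,y)$, like $(x,u)$, semi-generates $\xi$ along $\{b_k:k\ge2\}$.
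\end{proof}

\begin{thm}[{\cite[Theorem 4.2]{CDS}}]\label{general}
For any $x\in K^\N$, the following are equivalent:
\begin{enumerate}
\item some point generic for an ergodic measure is weakly correlated to $x$;
\item some measure semi-generated by $x$ is correlated to an ergodic measure.
\end{enumerate}
\end{thm}

\begin{proof}
Let $y$ be generic for an ergodic measure $\nu$ and weakly correlated to $x$. By compactness and \eqref{limit}, the pair $(x,y)$ semi-generates a measure $\xi$ with $c(\xi)\ne0$. The first marginal of $\xi$ is semi-generated by $x$ and the second is $\nu$, which gives (2).

Conversely, let $x$ semi-generate $\mu$, and let $\xi$ be a joining of $\mu$ with an ergodic measure $\nu$ such that $c(\xi)\neq0$. The point $y$ from Lemma \ref{ergodic} is generic for $\nu$, and \eqref{limit} yields $\limsup_n|\corr_n(x,y)|\ge|c(\xi)|>0$.
\end{proof}

\end{document}
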